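\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mso}{\ensuremath{\mathrm{MSO}}}
\newcommand{\fotwo}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\emso}{\ensuremath{\mathrm{EMSO}^2}}
\newcommand{\eso}{\ensuremath{\mathrm{ESO}^2}}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title[Extrema Constraints and Two-Variable Logic]{Extrema Constraints in Monadic Second-Order Logic, and a Short Proof for Two-Variable Logic with Two Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{register automata, two-variable logic, monadic second-order logic, decidability}

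\begin{document}

\begin{abstract}
Toru\'nczyk and Zeume proved that emptiness is decidable for register automata on infinite trees with suprema and infima constraints. They deduced that countable satisfiability is decidable for two-variable logic with a tree order, a linear order, and atoms defined in MSO from the tree order.

We give a short proof of both theorems. Each follows directly from one fact: for MSO-definable systems of constraints $p=\sup W$, $p=\inf W$ and $p\ne q$ on the binary tree, the existence of a real solution is expressible in MSO. A counting argument extends the result on two-variable logic to arbitrary additional binary predicates.
\end{abstract}

\maketitle

\section{Introduction}

Many satisfiability problems are solved by encoding models as labelled trees and appealing to tree automata, or equivalently to Rabin's theorem on monadic second-order logic (\mso). This becomes difficult when a model carries information that does not fit into a finite alphabet, such as a linear order unrelated to the tree. Register automata~\cite{KF94} keep such information as data values. Toru\'nczyk and Zeume~\cite{TZ22} introduced a variant that runs on infinite trees, stores real numbers, and compares them with suprema and infima taken over subtrees. They proved the following.

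\begin{theorem}\label{thm:emptiness}
One can decide whether a given tree register automaton with suprema and infima constraints accepts some tree.
\end{theorem}

Their motivation was two-variable first-order logic, \fotwo. We write \eso{} for its extension by a prefix of existential second-order quantifiers, and \emso{} when these quantifiers are monadic. Satisfiability of \fotwo{} is decidable~\cite{Sco62,Mor75}. It remains so with one linear order~\cite{Ott01}, but not with three~\cite{Kie11}. For two linear orders, finite satisfiability was shown decidable in~\cite{SZ12,ZH16}, and its complexity was recently settled in~\cite{BKS26}. Infinite models are covered by the main result of~\cite{TZ22}.

\begin{theorem}\label{thm:sat}
One can decide whether a given \eso{} sentence has a countable model, where the sentence may use a tree order, a linear order, and atoms defined in \mso{} from the tree order.
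\end{theorem}

\begin{corollary}\label{cor:two}
One can decide whether a given \eso{} sentence with two linear orders has a model.
\end{corollary}

Theorem~\ref{thm:sat} appears in this form in the introduction of~\cite{TZ22}. The precise version proved there, Theorem~5.1, concerns \emso, and binary relation variables are handled for two linear orders. We prove all three statements as they stand above.

The proof runs as follows. Attach finitely many real unknowns to each node of the binary tree, and impose an \mso-definable system of constraints $p=\sup W$, $p=\inf W$ and $p\ne q$ (Section~\ref{sec:systems}). Runs of automata and models of \emso{} sentences are both solutions of such systems. In place of a solution we ask for a \emph{certificate}. This is a preorder on the unknowns in which, for a constraint $p=\sup W$, the finite sets that dominate $W$ are exactly those that dominate $p$. Two short lemmas do the work (Section~\ref{sec:deciding}). Given a certificate, a generic monotone map into $[0,1]$ is a solution. Given a solution, comparing values at neighbouring nodes generates a certificate, once boundedly many extra numbers are stored at each node. \mso{} can quantify over preorders generated in this way, so Rabin's theorem applies. Section~\ref{sec:logic} draws the consequences for two-variable logic.

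To our knowledge the only earlier proof is that of~\cite{TZ22}. It partitions the tree into cyclically labelled witness paths, tracks parallel runs of word automata on tapes, and obtains a run as a limit of rescalings. It then needs an emptiness test for ordinary tree register automata, registers indexed by \mso{} types, and a separate argument to make data values distinct. None of these steps occurs here. In particular, Theorem~\ref{thm:sat} does not pass through register automata. We use no result of~\cite{TZ22}, and we claim no complexity bounds.

Several ingredients have earlier sources. Summarising part of a model by extremal values goes back to~\cite{SZ12}. It was developed in~\cite{DFL18} for \mso{} atoms on finite words, and in~\cite{TZ22} for infinite trees. The choice of $w$ in Lemma~\ref{lem:complete} is akin to the gap condition of~\cite{TZ22}. Carapelle, Kartzow and Lohrey~\cite{CKL13} decide temporal logics with constraints by expressing solvability in a decidable logic on trees, as we do. Preserving countably many suprema by Baire category is the idea of the Rasiowa--Sikorski lemma~\cite{RS50}. The universal tree order in Section~\ref{sec:embedding} is, up to coding, that of~\cite{TZ22}, and our embedding uses a decomposition into chains in the style of Courcelle~\cite{Cou17}. The three colours in Section~\ref{sec:binary} are the circular witnessing scheme of~\cite{GKV97}, also used in~\cite{Pra18,TZ22}. What we believe to be new is the notion of certificate, the two lemmas about it, and the counting argument of Section~\ref{sec:binary}.

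\section{Preliminaries}\label{sec:prelim}

Let $T=\{0,1\}^*$ be the full binary tree with its two child relations. Paths in $T$ are shortest paths, may go up and down, and include their endpoints. Deleting an edge splits $T$ into the two \emph{sides} of that edge.

We use Rabin's theorem~\cite{Rab69,Tho97} in the following form. Every \mso{} formula over $T$ can be effectively translated into a nondeterministic parity tree automaton that accepts exactly the labellings of $T$ encoding its satisfying assignments, and truth of \mso{} sentences in $T$ is decidable. Recall that regular sets of nodes, the prefix and lexicographic orders, and finiteness of a set of nodes are \mso-definable in $T$.

Given a finite set $R$ of \emph{registers}, a \emph{cell} is a pair $(v,r)\in T\times R$, and we say that it lies \emph{at} $v$. Paths between cells are paths between their nodes. As $R$ is finite, \mso{} can quantify over cells and sets of cells. A \emph{local graph} is a directed graph on the cells in which every edge joins cells at equal or adjacent nodes. It is encoded by $3|R|^2$ subsets of $T$. Hence \mso{} can quantify over local graphs and define their reachability relations, which we take to be reflexive.

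The next lemma is standard. It says that little information crosses an edge of $T$.

\begin{lemma}\label{lem:rows}
From an \mso{} formula $\alpha(p,q,\bar Z)$, with cell variables $p,q$ and set variables $\bar Z$, one can compute a number $k$ with the following property. Fix $\bar Z$ and an edge with sides $A$ and $B$, in either order. As $p$ ranges over the cells in $A$, the \emph{row}
$\{q\text{ in }B \mid \alpha(p,q,\bar Z)\}$
takes at most $k$ values.
\end{lemma}

\begin{proof}
Take an automaton for $\alpha$, with state set $Q$. It reads $T$ labelled by $\bar Z$ and by marks for $p$ and $q$. Let $v$ be the lower end of the edge. An accepting run amounts to two partial runs, one reading each side, that agree on the state at $v$ and are accepting on their own infinite branches. Let $Q_p$ be the set of states at $v$ for which such a partial run exists on side $A$. It does not depend on $q$. Define $Q_q$ likewise for side $B$. Then $\alpha(p,q,\bar Z)$ holds if and only if $Q_p\cap Q_q\neq\emptyset$. So $Q_p$ determines the row of $p$, and $k=2^{|Q|}$ works.
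\end{proof}

A \emph{tree order} is a partial order in which the elements below any given element form a chain, and any two elements have a common lower bound. Countable sets may be finite.

\section{Systems of Suprema and Infima Constraints}\label{sec:systems}

A \emph{system} is a countable set of constraints of the forms
\[
p=\sup W,\qquad p=\inf W,\qquad p\neq q,
\]
where $p,q$ are cells and $W$ is a nonempty set of cells. A \emph{solution} is a map $\rho\colon T\times R\to[0,1]$ that satisfies each constraint: $\rho(p)=\sup\rho(W)$, $\rho(p)=\inf\rho(W)$ or $\rho(p)\ne\rho(q)$, respectively. Adding registers that occur in no constraint does not affect solvability.

A \emph{definable system} $\Gamma(\bar Z)$ is given by finitely many \mso{} formulas $\alpha(p,q,\bar Z)$, each marked with $\sup$, $\inf$ or $\ne$. Once $\bar Z$ is fixed, each formula contributes constraints for every cell $p$ whose set $W=\{q\mid\alpha(p,q,\bar Z)\}$ is nonempty. According to its mark, it contributes $p=\sup W$, or $p=\inf W$, or $p\neq q$ for all $q\in W$.

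\begin{example}\label{ex:ineq}
Let $\beta$ be an \mso{} formula. The requirement that $q\le p$ whenever $\beta(p,q,\bar Z)$ holds is expressed by the constraints
\[
p=\sup\big(\{p\}\cup\{q\mid\beta(p,q,\bar Z)\}\big).
\]
Combining these with each other and with $\ne$, we may use definable families of constraints $p\le q$, $p=q$ and $p<q$ in a definable system.
\end{example}

\section{Deciding Solvability and Emptiness}\label{sec:deciding}

This section proves the following theorem and derives Theorem~\ref{thm:emptiness} from it.

\begin{theorem}\label{thm:core}
From a definable system $\Gamma(\bar Z)$ one can compute an \mso{} formula that holds of $\bar Z$ in $T$ if and only if $\Gamma(\bar Z)$ has a solution.
\end{theorem}

Let $\preceq$ be a preorder on the cells. For a set $F$ of cells, put
\[
\down F=\{p\mid p\preceq f\text{ for some }f\in F\},\qquad
\up F=\{p\mid f\preceq p\text{ for some }f\in F\}.
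\]
We call $\preceq$ a \emph{certificate} for a system if the following hold.
\begin{enumerate}
\item[(C1)] For each constraint $p\ne q$, we have $p\not\preceq q$ or $q\not\preceq p$.
\item[(C2)] For each constraint $p=\sup W$ and each finite set $F$ of cells, $W\subseteq\down F\iff p\in\down F$.
\item[(C3)] For each constraint $p=\inf W$ and each finite set $F$ of cells, $W\subseteq\up F\iff p\in\up F$.
\end{enumerate}
For singletons $F$, condition (C2) says that $p$ is a least upper bound of $W$. That alone would be too weak. The system $p=\sup\{a,b\}$, $p\ne a$, $p\ne b$ has no solution, although $p$ can be the least upper bound of two incomparable elements $a,b$. The set $F=\{a,b\}$ excludes this.

\subsection{From Certificates to Solutions}

We use the Baire category theorem: in a nonempty compact metrizable space, countably many dense open sets have a common point.

\begin{lemma}\label{lem:sound}
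A system with a certificate has a solution.
\end{lemma}

\begin{proof}
Let $M$ be the set of maps $\rho\colon T\times R\to[0,1]$ that are monotone for the certificate, meaning that $p\preceq q$ implies $\rho(p)\le\rho(q)$. It is nonempty and closed in the product topology, hence compact and metrizable. For each cell $q$, the indicator function $\chi_q$ of $\up\{q\}$ belongs to $M$. It suffices to show that each constraint holds throughout a countable intersection of dense open subsets of $M$.

Consider $p\ne q$, where by (C1) we may assume $q\not\preceq p$. The condition $\rho(p)\ne\rho(q)$ is open. It is also dense. Indeed $\chi_q(p)=0$ and $\chi_q(q)=1$, so for any $\rho\in M$ the map $(1-\varepsilon)\rho+\varepsilon\chi_q\in M$ satisfies it for all but at most one $\varepsilon\in[0,1]$.

Consider $p=\sup W$. By (C2) with $F=\{p\}$, every $\rho\in M$ has $\sup\rho(W)\le\rho(p)$. So equality holds on the intersection of the open sets
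\[
O_n=\{\rho\in M\mid \rho(w)>\rho(p)-1/n\text{ for some }w\in W\},\qquad n\geq1.
\]
To see that $O_n$ is dense, take $\rho\in M$ and a finite set $G$ of cells containing $p$. We need a member of $O_n$ that agrees with $\rho$ on $G$. Let $F=\{g\in G\mid\rho(g)<\rho(p)\}$. Monotonicity gives $p\notin\down F$, so by (C2) there is $w\in W\setminus\down F$. Put
\[
\rho'=\max\big(\rho,\ \rho(p)\cdot\chi_w\big)\in M.
\]
Every $g\in G$ with $w\preceq g$ lies outside $F$, and so has $\rho(g)\ge\rho(p)$. Thus $\rho'$ agrees with $\rho$ on $G$. Moreover $\rho'(w)\ge\rho(p)=\rho'(p)$, so $\rho'\in O_n$.

Constraints $p=\inf W$ are symmetric.
\end{proof}

\subsection{From Solutions to Local Certificates}

\begin{lemma}\label{lem:complete}
From a definable system $\Gamma(\bar Z)$ with registers $R$ one can compute a finite set $R'\supseteq R$ with the following property. Whenever $\Gamma(\bar Z)$ has a solution, reachability in some local graph on $T\times R'$ is a certificate for it.
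\end{lemma}

\begin{proof}
Let $\rho$ be a solution. For a constraint $p=\sup W$ and a node $v$, put
\[
W_v=\{w\in W\mid v\text{ lies on the path from }p\text{ to }w\},
\]
and put $c_v=\sup\rho(W_v)$ if $W_v\neq\emptyset$. Do the same with infima for the constraints $p=\inf W$.

For fixed $v$, all constraints together yield only boundedly many numbers $c_v$. If $p$ lies at $v$, then $c_v=\rho(p)$ is already the value of a cell at $v$. Otherwise the path from $p$ arrives at $v$ by one of at most three edges, and $W_v$ is the part of $W$ on the side of that edge containing $v$. This is a row in the sense of Lemma~\ref{lem:rows}. Let $R'$ therefore have $3k$ new registers for each defining formula, where $k$ is its bound from that lemma. Extend $\rho$ to $T\times R'$ so that every number $c_v$ is the value of some cell at $v$.

Draw an edge from $q$ to $q'$ whenever these cells lie at equal or adjacent nodes and $\rho(q)\le\rho(q')$. Let $\preceq$ be reachability. Then $\rho$ is monotone for $\preceq$, which gives (C1). We check (C2) for a constraint $p=\sup W$; condition (C3) is symmetric.

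Let $w\in W$. As $v$ moves along the path from $w$ to $p$, the sets $W_v$ contain $w$, increase, and end with $W$. So the numbers $c_v$ start at or above $\rho(w)$, never decrease, and end with $\rho(p)$. The cells holding them show that $w\preceq p$. Hence $p\in\down F$ implies $W\subseteq\down F$.

Conversely, let $F$ be finite with $W\subseteq\down F$. Take a finite connected set $S$ of nodes containing the nodes of $p$ and of all cells in $F$. There are only finitely many cells in $S$, and $\rho(p)=\sup\rho(W)$. So we can choose $w\in W$ such that
\begin{equation}\label{eq:gap}
\text{no cell in $S$ has its value in the interval }[\rho(w),\rho(p)).
\end{equation}
Pick $f\in F$ with $w\preceq f$, and let $u$ be the node of $S$ nearest to $w$. As $T$ is a tree, a directed path from $w$ to $f$ in the local graph visits a cell $q$ at $u$. Then $\rho(q)\ge\rho(w)$, so $\rho(q)\geq\rho(p)$ by~\eqref{eq:gap}. Every node $v$ on the path from $p$ to $u$ belongs to $S$ and has $w\in W_v$. Hence $\rho(w)\le c_v\le\rho(p)$, and~\eqref{eq:gap} forces $c_v=\rho(p)$. The cells holding these values lead from $p$ to $q$. Thus $p\preceq q\preceq f$, and $p\in\down F$.
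\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The formula says that there is a local graph on $T\times R'$ whose reachability relation satisfies (C1)--(C3) for $\Gamma(\bar Z)$. This is expressible in \mso{} by Section~\ref{sec:prelim}, and it is correct by Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
\end{proof}

\subsection{Emptiness of Tree Register Automata with Extrema Constraints}

We recall the model of~\cite{TZ22}. An automaton has a finite alphabet, a finite set of states with designated root states, and a parity condition. It has finitely many registers $r$, each with a regular language $L_r$ over the alphabet. A run assigns to every node of $T$ a letter, a state, and a value in $\Rbar=\mathbb R\cup\{\pm\infty\}$ for each register. The letters and some designated registers form the input tree.

Call $w$ an \emph{$r$-descendant} of $v$ if it lies in the subtree rooted at $v$ and the path from $v$ to $w$ spells a word of $L_r$. At $v$, the terms $\sup r$ and $\inf r$ denote the supremum and infimum of the values of $r$ at the $r$-descendants of $v$, with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. The other terms are the registers of $v$ and of its children, and the constants $\pm\infty$. (Rational constants may be allowed too.) In a run, every node must satisfy a given propositional formula $\delta$. Its atoms test the letters and states of the node and its children, or compare two terms by $<$ or $=$. The run is accepting if the root carries a root state and every branch satisfies the parity condition.

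\begin{proof}[Proof of Theorem~\ref{thm:emptiness}]
Let $\bar Z$ record at each node a letter, a state, and a truth value for each comparison in $\delta$. An \mso{} formula $\beta(\bar Z)$ says that these data satisfy $\delta$ everywhere and meet the root and parity conditions.

Use registers $r,r_{\sup},r_{\inf}$ for each register $r$ of the automaton, and a register named $c$ for each constant $c$, including $\pm\infty$. Every term at every node then names a cell. Let $\Gamma(\bar Z)$ require the following.
\begin{enumerate}
\item The cells of each constant are all equal, and distinct constants are in their proper strict order. Every cell lies between those of $-\infty$ and $+\infty$.
\item $(v,r_{\sup})=\sup\big(\{(v,-\infty)\}\cup\{(w,r)\mid w\text{ is an $r$-descendant of }v\}\big)$, and dually for $r_{\inf}$.
\item Every comparison has its recorded truth value.
\end{enumerate}
This system is definable, by Example~\ref{ex:ineq} and because the languages $L_r$ are regular.

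An accepting run gives $\bar Z$ satisfying $\beta$, and gives a solution through an increasing bijection $\Rbar\to[0,1]$. Conversely, suppose that $\beta(\bar Z)$ holds and $\Gamma(\bar Z)$ has a solution. Let $a<b$ be the values it gives to $-\infty$ and $+\infty$. Choose an increasing bijection $[a,b]\to\Rbar$ sending the value of each constant to that constant. It preserves comparisons, suprema and infima, so it turns the solution into an accepting run. By Theorem~\ref{thm:core}, nonemptiness is thus effectively equivalent to an \mso{} sentence about $T$.
\end{proof}

\section{Satisfiability of Two-Variable Logic with Two Orders}\label{sec:logic}

A sentence of $\eso(\mso(<_1),<_2)$ has the form $\exists\bar Z\,\exists\bar P\,\theta$. Here $\bar Z$ are set variables, $\bar P$ are binary relation variables, and $\theta$ is first-order with variables $x,y$ only. The atoms of $\theta$ are built from $<_2$ and $\bar P$, or are arbitrary \mso{} formulas over $<_1$ with free variables among $x,y,\bar Z$. As usual, higher arities add nothing to the satisfiability problem~\cite{GKV97}. The fragment without $\bar P$ is $\emso(\mso(<_1),<_2)$. We prove Theorem~\ref{thm:sat} in two stages, of which the first is the main theorem of~\cite{TZ22}.

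\begin{theorem}\label{thm:main}
One can decide whether a given sentence of $\emso(\mso(<_1),<_2)$ has a countable model in which $<_1$ is a tree order and $<_2$ is a linear order.
\end{theorem}

\begin{theorem}\label{thm:eso}
The same problem is decidable for $\eso(\mso(<_1),<_2)$.
\end{theorem}

Corollary~\ref{cor:two} follows from Theorem~\ref{thm:eso}. Linear orders are the tree orders satisfying $\forall x\forall y\,(x=y\vee x<_1y\vee y<_1x)$, and countable models suffice by the L\"owenheim--Skolem theorem.

\subsection{The Full Binary Tree}

A \emph{sentence over $T$} is defined as above, except that its domain is $T$ and its \mso{} atoms speak about $T$. Only $<_2$ remains to be chosen.

Scott's transformation~\cite{Sco62,GKV97} names quantified subformulas by fresh set variables, and does not look inside atoms. It effectively turns a sentence over $T$ into an equivalent one of the form
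\begin{equation}\label{eq:scott}
\exists\bar Z\,\exists\bar P\,\Big(\forall x\forall y\,(x\ne y\to\psi)\ \wedge\ \bigwedge_{h=1}^m\forall x\exists y\,(x\ne y\wedge\psi_h)\Big),
\end{equation}
where $m\ge1$ and $\psi,\psi_h$ are Boolean combinations of atoms. It introduces no binary relation variables. The guards $x\ne y$ are harmless, since $T$ has more than one element and the case $x=y$ can be absorbed into $\psi$ and $\psi_h$.

If $\theta$ is a Boolean combination of atoms not involving $\bar P$, let $\theta^<$ and $\theta^>$ be the \mso{} formulas obtained by evaluating its $<_2$-atoms as if $x<_2y$ and as if $y<_2x$, respectively.

\begin{proposition}\label{prop:tree}
One can decide whether a given \emso{} sentence over $T$ holds for some linear order $<_2$.
\end{proposition}

\begin{proof}
Take the sentence in the form~\eqref{eq:scott}, without $\bar P$. Give each node $x$ cells $d_x$ and $s_{1,x},\dots,s_{m,x}$. Add set variables $U_1,\dots,U_m$, where $x\in U_h$ is to mean that the $h$th witness of $x$ is greater than $x$. Let $\Gamma(\bar Z,\bar U)$ be the following definable system.
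\begin{enumerate}
\item $d_x\ne d_y$ for all $x\neq y$.
\item For all $x\ne y$: $d_y\le d_x$ if $\psi^<(x,y)$ fails, and $d_x\le d_y$ if $\psi^>(x,y)$ fails.
\item For all $x$ and $h$: $s_{h,x}\ne d_x$, and
\[
s_{h,x}=\begin{cases}
\sup\big(\{d_x\}\cup\{d_y\mid\psi_h^<(x,y)\}\big)&\text{if }x\in U_h,\\[2pt]
\inf\big(\{d_x\}\cup\{d_y\mid\psi_h^>(x,y)\}\big)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
By (1), the values of the cells $d_x$ define a linear order $<_2$ on $T$. Every linear order on $T$ arises in this way, since countable linear orders embed in $[0,1]$. Then (2) says that the universal conjunct holds. Finally, (3) can be met for given $x$ and $h$ exactly when $x$ has a witness for $\psi_h$ in the direction prescribed by $U_h$. So the sentence holds for some $<_2$ if and only if $\Gamma(\bar Z,\bar U)$ has a solution for some $\bar Z,\bar U$. This is decidable by Theorem~\ref{thm:core} and Rabin's theorem.
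\end{proof}

\subsection{Embedding Tree Orders in the Binary Tree}\label{sec:embedding}

Let $D=\{00,11\}^*01$. The lexicographic order on $D$ is dense and has no endpoints, so every countable linear order embeds in it. No word of $D$ is a proper prefix of another, so words of $D^+$ factor uniquely into words of $D$. For such factorisations define
\[
s_1\cdots s_n\sqsubseteq t_1\cdots t_{n'}\iff n\le n',\quad s_i=t_i\text{ for all }i<n,\quad\text{and}\quad s_n\le_{\rm lex}t_n.
\]
Equivalently, $s\sqsubseteq t$ if $s\le_{\rm lex}t$ and the longest proper prefix of $s$ in $D^*$ is a prefix of $t$. So $D^+$ and $\sqsubseteq$ are \mso-definable in $T$.

\begin{lemma}\label{lem:embed}
Every countable tree order $(A,\le)$ embeds in $(D^+,\sqsubseteq)$.
\end{lemma}

\begin{proof}
We use only that the elements below any given element form a chain. Subsets of $A$ inherit this property. Enumerate $A$, let $a$ be its first element, and put $C=\{z\mid z\le a\}$. The sets $C_x=\{z\in C\mid z\le x\}$ are initial segments of the chain $C$, so they are linearly ordered by inclusion. Define the \emph{key} $\kappa(x)$ as $(C_x,0)$ if $x\in C$, and as $(C_x,1)$ otherwise. Order the keys lexicographically. Then:
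\begin{enumerate}
\item[(i)] If $x\in C$, then $x\le y\iff C_x\subseteq C_y\iff\kappa(x)\le\kappa(y)$.
\item[(ii)] If $x\notin C$ and $x\le y$, then $\kappa(x)=\kappa(y)$.
\end{enumerate}
For (ii), note that $y\notin C$ and $C_x\subseteq C_y$. Each $z\in C_y$ is comparable with $x$, and $x\le z$ would put $x$ in $C$. So $z\in C_x$.

Identify the keys with words of $D$ by an order embedding. If $x\in C$, its \emph{code} $e(x)$ is $\kappa(x)$. Otherwise $e(x)$ is $\kappa(x)$ followed by the code of $x$ in the suborder $\{y\mid\kappa(y)=\kappa(x)\}$, built in the same way from the inherited enumeration. This suborder omits $a$, so $x$ moves forward in the enumeration at each step and the recursion ends.

We show that $x\le y\iff e(x)\sqsubseteq e(y)$, by induction on the number of factors of $e(x)$. If there is one factor, then $x\in C$ and (i) applies. Otherwise both sides imply $\kappa(x)=\kappa(y)$, the left one by (ii). When the keys are equal, we delete the common first factor and apply the induction hypothesis in the suborder. The equivalence also shows that $e$ is injective.
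\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\varphi$, form a sentence $\varphi_T$ over $T$ as follows. Quantify existentially a new set $S$, and state by an \mso{} atom that $S$ is a nonempty subset of $D^+$ on which $\sqsubseteq$ is a tree order. Conjoin the first-order part of $\varphi$, with $<_1$ replaced by the strict version of $\sqsubseteq$ and with all quantifiers relativised to $S$, including those inside atoms. Keep the second-order prefix of $\varphi$.

Every linear order on $S$ extends to $T$. So by Lemma~\ref{lem:embed}, $\varphi$ has a countable model if and only if $\varphi_T$ holds for some linear order on $T$. Now apply Proposition~\ref{prop:tree}.
\end{proof}

\subsection{Eliminating Binary Relation Variables}\label{sec:binary}

The translation $\varphi\mapsto\varphi_T$ is equally valid for \eso. So Theorem~\ref{thm:eso} follows from Proposition~\ref{prop:tree} and the next statement.

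\begin{proposition}\label{prop:binary}
From an \eso{} sentence $\varphi$ over $T$ one can compute an \emso{} sentence $\varphi'$ over $T$ that holds for the same linear orders $<_2$.
\end{proposition}

Call $E\subseteq T\times T$ \emph{$k$-local} if there is a local graph on $T\times\{1,\dots,k\}$ in which $(y,2)$ is reachable from $(x,1)$ exactly when $(x,y)\in E$. For fixed $k$, an \emso{} sentence can quantify such relations existentially and use them as atoms.

\begin{lemma}\label{lem:local}
Let $E\subseteq T\times T$. Suppose that for every edge, with sides $A,B$ in either order, at most $N$ nodes $y\in B$ have $(x,y)\in E$ for some $x\in A$. Then $E$ is $(3N+3)$-local.
\end{lemma}

\begin{proof}
Let $Y_v$ be the set of nodes $y$ such that $v$ lies on the path from $x$ to $y$ for some $(x,y)\in E$. Unless $y=v$, this path leaves $v$ by one of at most three edges, so $|Y_v|\le3N+1$. Besides $(v,1)$ and $(v,2)$, give $v$ a cell $[v,y]$ for each $y\in Y_v$. Draw edges $(x,1)\to[x,y]$ for $(x,y)\in E$. Wherever the cells exist, draw edges $[u,y]\to[v,y]$ for adjacent $u,v$, and edges $[y,y]\to(y,2)$. This graph defines $E$.
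\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Take $\varphi$ in the form~\eqref{eq:scott}. Replace the atoms $P(x,x)$ and $P(y,y)$ using fresh set variables. A \emph{link} $\tau$ is an assignment of truth values to the atoms $P(x,y)$ and $P(y,x)$ for $P\in\bar P$. Exchanging $x$ and $y$ gives its reverse $\bar\tau$. Choosing $\bar P$ now means choosing a link for each pair of distinct nodes, with reverse links on reverse pairs.

A link is \emph{admissible} for $(x,y)$ if $x\neq y$ and it makes both $\psi(x,y)$ and $\psi(y,x)$ true. A \emph{demand} is a pair $(x,h)$ with $x\in T$ and $1\le h\le m$. A link \emph{serves} $(x,h)$ at $y$ if it is admissible for $(x,y)$ and makes $\psi_h(x,y)$ true. If some link does so, $y$ is a \emph{candidate} for $(x,h)$. This is expressed by a Boolean combination $\gamma_h(x,y)$ of atoms not involving $\bar P$. Let $k$ bound the number of rows of each formula $\gamma_h^<$ and $\gamma_h^>$, as in Lemma~\ref{lem:rows}, and put $N=2mk(8m+1)$.

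The sentence $\varphi'$ says that there are sets $\bar Z$, a $(3N+3)$-local relation $E_\tau$ for each link $\tau$, and colourings $\lambda\colon T\to\mathbb Z/3\mathbb Z$ and $\mu\colon T\to\{1,\dots,m\}$ such that:
\begin{enumerate}
\item[(a)] Every pair of distinct nodes has an admissible link.
\item[(b)] If $E_\tau(x,y)$, then $\tau$ is admissible for $(x,y)$, $E_\sigma(x,y)$ fails for $\sigma\ne\tau$, and $E_\sigma(y,x)$ fails for $\sigma\ne\bar\tau$.
\item[(c)] Every demand $(x,h)$ has a candidate $y$ of one of two kinds. Either $E_\tau(x,y)$ holds for a link $\tau$ serving $(x,h)$ at $y$; or no $E_\tau$ contains $(x,y)$ or $(y,x)$, and $\lambda(y)=\lambda(x)+1$ and $\mu(y)=h$.
\end{enumerate}
These conditions use only two variables outside the \mso{} atoms.

\emph{From $\varphi'$ to $\varphi$.} Give the pairs in $E_\tau$ the link $\tau$, which is consistent by (b). If a set $\{x,y\}$ is used in the second alternative of (c), its colours determine the demand that uses it. Give it a link serving that demand. Give all other pairs admissible links by (a). The resulting relations $\bar P$ satisfy $\varphi$.

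\emph{From $\varphi$ to $\varphi'$.} Fix $\bar Z$ and $\bar P$ satisfying $\varphi$; then (a) holds. Fix a witness $g(x,h)$ for every demand, and declare all sets $\{x,g(x,h)\}$ \emph{reserved}. Start with empty relations $E_\tau$ and no colours, and process the demands in a sequence of order type $\omega$. At the turn of $(x,h)$, call a candidate $y$ \emph{free} if $\{x,y\}$ is not yet reserved. Select a candidate $y$ by the following rules, and reserve $\{x,y\}$.
\begin{enumerate}
\item If infinitely many candidates are free, colour $x$ arbitrarily unless it is already coloured. Select an uncoloured free candidate $y$, and set $\lambda(y)=\lambda(x)+1$ and $\mu(y)=h$. This is possible because only finitely many nodes have been coloured so far.
\item If the free candidates form a nonempty finite set, select the $<_2$-greatest if it is greater than $x$, and the $<_2$-least otherwise. Add $(x,y)$ to $E_\tau$ for one link $\tau$ serving $(x,h)$ at $y$.
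\item If no candidate is free, select $y=g(x,h)$. Add $(x,y)$ to $E_\tau$, where $\tau$ is its link under $\bar P$.
\end{enumerate}
At the end, colour the remaining nodes arbitrarily. A set $\{x,y\}$ selected in case (1) or (2) is selected at no other turn, and the links in case (3) all come from $\bar P$. So (b) and (c) hold.

It remains to check the hypothesis of Lemma~\ref{lem:local}. Fix an edge with sides $A,B$. Consider the nodes $y\in B$ selected in case (2) or (3) by a demand $(x,h)$ with $x\in A$, and fix one such demand for each $y$. Classify these nodes by $h$, by whether $x<_2y$, and by the row of $x$ in $B$ for $\gamma_h^<$ or $\gamma_h^>$ accordingly. There are at most $2mk$ classes.

Take $n\geq1$ nodes $y_1<_2\dots<_2y_n$ of one class, with demands $(x_i,h)$. The $x_i$ are distinct, since each demand selects one node. By symmetry assume $x_i<_2y_i$. For $i<j$ we have $x_i<_2y_j$, and $x_i$ has the same row as $x_j$. So $y_j$ is a candidate for $(x_i,h)$ that is greater than the selected one, and therefore $\{x_i,y_j\}$ is reserved. This gives $\binom n2$ reserved sets. Each was reserved for a demand at one of the $2n$ nodes $x_i,y_j$, and each demand accounts for at most two reserved sets. Hence $\binom n2\le4mn$, that is, $n\le8m+1$.

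So there are at most $N$ such nodes $y$ in all. By Lemma~\ref{lem:local}, every $E_\tau$ is $(3N+3)$-local, and $\varphi'$ holds.
\end{proof}

\begin{thebibliography}{GKV97}

\bibitem[BKS26]{BKS26}
B.~J. Bednarczyk, D.~Kojelis, and K.~Szyma\'nski.
Two variables and two-dimensional structures.
arXiv:2610.20937, 2026.

\bibitem[CKL13]{CKL13}
C.~Carapelle, A.~Kartzow, and M.~Lohrey.
Satisfiability of CTL* with constraints.
In \emph{CONCUR 2013}. arXiv:1306.0814.

\bibitem[Cou17]{Cou17}
B.~Courcelle.
Algebraic and logical descriptions of generalized trees.
\emph{Log. Methods Comput. Sci.}, 13(3), 2017. arXiv:1609.09675.

\bibitem[DFL18]{DFL18}
L.~Dartois, E.~Filiot, and N.~Lhote.
Logics for word transductions with synthesis.
In \emph{LICS 2018}, pages 295--304.

\bibitem[GKV97]{GKV97}
E.~Gr\"adel, P.~G. Kolaitis, and M.~Y. Vardi.
On the decision problem for two-variable first-order logic.
\emph{Bull. Symb. Log.}, 3(1):53--69, 1997.

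\bibitem[KF94]{KF94}
M.~Kaminski and N.~Francez.
Finite-memory automata.
\emph{Theor. Comput. Sci.}, 134(2):329--363, 1994.

\bibitem[Kie11]{Kie11}
E.~Kiero\'nski.
Decidability issues for two-variable logics with several linear orders.
In \emph{CSL 2011}, pages 337--351.

\bibitem[Mor75]{Mor75}
M.~Mortimer.
On languages with two variables.
\emph{Z. Math. Logik Grundlagen Math.}, 21:135--140, 1975.

\bibitem[Ott01]{Ott01}
M.~Otto.
Two variable first-order logic over ordered domains.
\emph{J. Symb. Log.}, 66(2):685--702, 2001.

\bibitem[Pra18]{Pra18}
I.~Pratt-Hartmann.
Finite satisfiability for two-variable, first-order logic with one transitive relation is decidable.
\emph{Math. Log. Q.}, 64(3):218--248, 2018.

\bibitem[Rab69]{Rab69}
M.~O. Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem[RS50]{RS50}
H.~Rasiowa and R.~Sikorski.
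A proof of the completeness theorem of G\"odel.
\emph{Fund. Math.}, 37:193--200, 1950.

\bibitem[Sco62]{Sco62}
D.~Scott.
A decision method for validity of sentences in two variables.
\emph{J. Symb. Log.}, 27, 1962.

\bibitem[SZ12]{SZ12}
T.~Schwentick and T.~Zeume.
Two-variable logic with two order relations.
\emph{Log. Methods Comput. Sci.}, 8(1), 2012.

\bibitem[Tho97]{Tho97}
W.~Thomas.
Languages, automata, and logic.
In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer, 1997.

\bibitem[TZ22]{TZ22}
S.~Toru\'nczyk and T.~Zeume.
Register automata with extrema constraints, and an application to two-variable logic.
\emph{Log. Methods Comput. Sci.}, 18(1):42:1--42:38, 2022. arXiv:2101.03866. Short version in \emph{LICS 2020}.

\bibitem[ZH16]{ZH16}
T.~Zeume and F.~Harwath.
Order-invariance of two-variable logic is decidable.
In \emph{LICS 2016}, pages 807--816.

\end{thebibliography}

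\end{document}
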